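\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\title[Dimensions of isotypic components: a short proof]
{A short proof of the bound \\ on dimensions of isotypic components \\
of tensor products for linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\om}{\omega}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins, Lee and \'Sniady which
bounds the relative dimension of an isotypic component in a tensor product
of two irreducible representations of $\GL(n)$. The proof consists of
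multiplying highest weight vectors and comparing dimensions by Weyl's
formula. It provides an explicit constant and extends to all simple
Lie groups.
\end{abstract}

\keywords{representations of linear groups, tensor products,
Littlewood-Richardson coefficients, highest weight vectors}
\subjclass[2020]{05E10 (Primary) 22E46, 43A30 (Secondary)}

\maketitle

\section{Introduction}

\subsection{The problem for linear groups $\GL(n)$}
Take two irreducible representations $\lambda,\mu$ of the linear group
$\GL(n)$ and split $\lambda\otimes\mu$ into \emph{isotypic} components.
\emph{What fraction of the whole space can a single component occupy?}

We write $d_\nu$ for the dimension of an irreducible representation $\nu$
and $c_{\lambda,\mu}^{\nu}$ for its multiplicity in $\lambda\otimes\mu$,
the \emph{Littlewood-Richardson coefficient}. The fraction in question is
\[
P_{\lambda,\mu}(\nu):=\frac{c_{\lambda,\mu}^{\nu}\ d_\nu}{d_\lambda\ d_\mu}.
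\]
These numbers add up to one; they are the atoms of the
\emph{Littlewood-Richardson measure}.

\subsection{The result for linear groups $\GL(n)$}
Our aim is a simple proof of the following theorem of Beno\^\i{}t Collins,
Hun Hee Lee and Piotr \'Sniady \cite[Theorem 1.1]{CLS}, in whose original
formulation the constant is not specified.

\begin{theorem}
\label{thm:main}
Let $n\geq 1$ and $C_n=n\,2^{n^2/2}$. All irreducible representations
$\lambda,\mu,\nu$ of\/ $\GL(n)$ satisfy
\begin{equation}
\label{eq:main}
P_{\lambda,\mu}(\nu)\leq
C_n\left(\frac{1}{\lambda_1-\lambda_n}+\frac{1}{\mu_1-\mu_n}\right).
\end{equation}
\end{theorem}

Representations are identified here with their highest weights, as
explained in Section \ref{sec:representations}, and $1/0$ means $+\infty$.
The proof is completed in Section \ref{sec:proof}. At the end of the paper
we show that the same argument allows $C_n=e\binom{n}{2}$ for $n\geq 2$.

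\subsection{The result for special linear groups $\SL(n)$}
As in \cite{CLS}, the theorem has a consequence for \emph{irreducible}
components in the case of $\SL(n)$, whose highest weights we normalize so
that the last coordinate is zero.

\begin{corollary}
\label{cor:sl}
If $\lambda,\mu,\nu$ are irreducible representations of\/ $\SL(n)$ and
$\nu$ occurs in $\lambda\otimes\mu$, then
\[
\frac{d_\nu}{d_\lambda\ d_\mu}\leq
C_n\left(\frac{1}{\lambda_1}+\frac{1}{\mu_1}\right).
\]
\end{corollary}

We deduce it in Section \ref{subsec:sl}.

\subsection{Unitary groups and Beurling-Fourier algebras}
By restriction, both statements apply equally to the compact groups $U(n)$
and $\SU(n)$. For $\SU(n)$, Corollary \ref{cor:sl} was conjectured by
Ghandehari, Lee, Samei and Spronk \cite{GLSS}, who verified it for $n\leq 5$.
They used it to show that the Beurling-Fourier algebra of $\SU(n)$,
$n\geq 2$, with the weight $\pi\mapsto d_\pi^{\beta}$ is completely
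isomorphic to an operator algebra when $\beta>\frac{n^2-1}{2}$.

\subsection{Viewpoint of the proof and earlier work}
The proof in \cite{CLS}, which is the only earlier one we know, studies the
first coordinate of a random weight with distribution $P_{\lambda,\mu}$.
The plactic Littlewood-Richardson rule and an involution on tableaux express
this coordinate in terms of two random Gelfand-Tsetlin patterns. The entries
of a pattern are then controlled by comparing lattice points with volumes in
possibly degenerate polytopes, followed by a convexity argument. This route
has by-products, such as an identity for random matrices, which we do not
recover.

We do not describe the measure $P_{\lambda,\mu}$ at all. Instead we
\emph{enlarge} $\lambda$ and $\mu$, by an amount $m$ small enough that their
dimensions grow only by a bounded factor. Any given isotypic component of
$\lambda\otimes\mu$ gives rise to $m+1$ different isotypic components of the
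enlarged product, each at least as big as the original one. All of them
have to fit in that product, so the original one has relative dimension
$O\big(1/(m+1)\big)$.

The tool which produces these components, Lemma \ref{lem:monotone}, is well
known, and so is its proof. It is the quantitative form of the semigroup
property of Littlewood-Richardson coefficients; see \cite{Zelevinsky} for
the semigroup property, \cite{Kumar} for the approach via the Borel-Weil
theorem, and \cite{Gutschwager} for a proof with tableaux. The idea of
selecting the largest gaps of $\lambda$ and $\mu$ comes from \cite{CLS}.
What we add is the counting argument just described.

\subsection{Organization of the paper}
Section \ref{sec:representations} fixes the notation and states the three
textbook facts that we use. In Section \ref{sec:enlarging} we compare a
tensor product with its enlargement, and Section \ref{sec:proof} derives
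the theorem from this comparison. Section \ref{sec:sharpness}, which is not
needed for the proof, concerns the sharpness of the bound and other groups.

\section{Representations of linear groups}
\label{sec:representations}

\subsection{Weights}
All representations are complex, finite-dimensional and rational. A
\emph{weight} is a sequence $\lambda=(\lambda_1\geq\cdots\geq\lambda_n)\in\Z^n$;
the same letter denotes the irreducible representation of $\GL(n)$ with
highest weight $\lambda$. Weights are added coordinatewise. For
$0\leq i\leq n$ we put
\[
\om_i=(\underbrace{1,\dots,1}_{i},0,\dots,0).
\]
For a triangular matrix $b\in\GL(n)$ we put
$b^\lambda=b_{11}^{\lambda_1}\cdots b_{nn}^{\lambda_n}$. The multiplicity of
$\nu$ in a representation equals the dimension of its space of
\emph{highest weight vectors} of weight $\nu$, that is, of vectors $v$ such
that $uv=u^\nu v$ for all upper triangular $u\in\GL(n)$.

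\subsection{Three classical facts}
\label{subsec:facts}
For the first two facts see \cite[Lecture 15]{FH}, and for the third one see
\cite[Section 12.1]{GW}.

\subsubsection{Weyl's dimension formula}
For each weight $\lambda$,
\begin{equation}
\label{eq:weyl}
d_\lambda=\prod_{1\leq p<q\leq n}\frac{\lambda_p-\lambda_q+q-p}{q-p}.
\end{equation}
In particular, $d_{\nu+\gamma}\geq d_\nu$ for any weights $\nu,\gamma$.

\subsubsection{Pieri's rule for exterior powers}
If $1\leq i\leq j\leq n-1$, the product
$\om_i\otimes\om_j=\bigwedge^i\C^n\otimes\bigwedge^j\C^n$ contains
$\om_i+\om_j$ and $\om_{i-1}+\om_{j+1}$. We need only that it has two
non-isomorphic irreducible components.

\subsubsection{The Borel-Weil theorem}
A function on $\GL(n)$ is \emph{regular} if it is a polynomial in the matrix
entries and $1/\det$. The representation $\lambda$ is realized, by right
translations, on the space of regular functions $f$ such that
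$f(bg)=b^\lambda f(g)$ for all $g\in\GL(n)$ and all lower triangular
$b\in\GL(n)$.

\subsection{Passing to $\SL(n)$}
\label{subsec:sl}
Irreducible representations of $\GL(n)$ remain irreducible on $\SL(n)$, and
each irreducible representation of $\SL(n)$ arises in this way from exactly
one weight with last coordinate zero \cite[Section 15.5]{FH}.

\begin{proof}[Proof of Corollary \ref{cor:sl}, assuming Theorem \ref{thm:main}]
Regard $\lambda,\mu$ as representations of $\GL(n)$ with $\lambda_n=\mu_n=0$.
Then $\nu$ is the restriction of some $\widetilde{\nu}$ with
$c_{\lambda,\mu}^{\widetilde{\nu}}\geq 1$. Hence
$d_\nu/(d_\lambda d_\mu)\leq P_{\lambda,\mu}(\widetilde{\nu})$, and
\eqref{eq:main} applies.
\end{proof}

\section{Enlarging a tensor product}
\label{sec:enlarging}

The following inequality is the key to Theorem \ref{thm:main}.

\begin{proposition}
\label{prop:key}
For all weights $\lambda,\mu,\nu$, all $i,j\in\{1,\dots,n-1\}$ and every
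integer $m\geq 0$,
\[
(m+1)\ c_{\lambda,\mu}^{\nu}\ d_\nu\leq d_{\lambda+m\om_i}\ d_{\mu+m\om_j}.
\]
\end{proposition}

We prove it in Section \ref{subsec:proof-key}, after one lemma.

\subsection{Products of highest weight vectors}

\begin{lemma}
\label{lem:monotone}
Let $\lambda,\mu,\nu,\lambda',\mu',\nu'$ be weights. If
$c_{\lambda',\mu'}^{\nu'}\geq 1$, then
\[
c_{\lambda+\lambda',\,\mu+\mu'}^{\nu+\nu'}\geq c_{\lambda,\mu}^{\nu}.
\]
\end{lemma}

\begin{proof}
Apply the Borel-Weil theorem to both factors of $\lambda\otimes\mu$. The
highest weight vectors of weight $\nu$ become the regular functions $F$ on
$\GL(n)\times\GL(n)$ such that
\[
F(b_1gu,\ b_2hu)=b_1^{\lambda}\ b_2^{\mu}\ u^{\nu}\ F(g,h)
\]
for all $g,h$, all lower triangular $b_1,b_2$ and all upper triangular $u$
in $\GL(n)$. They form a space $H_{\lambda,\mu}^{\nu}$ of dimension
$c_{\lambda,\mu}^{\nu}$. The displayed condition shows that pointwise
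multiplication by a non-zero element of $H_{\lambda',\mu'}^{\nu'}$ maps
$H_{\lambda,\mu}^{\nu}$ into $H_{\lambda+\lambda',\,\mu+\mu'}^{\nu+\nu'}$.
This linear map is injective, because a product of non-zero polynomials is
non-zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
\label{subsec:proof-key}

\begin{proof}
Let $\sigma\neq\tau$ be two irreducible components of $\om_i\otimes\om_j$.
The $m+1$ weights
\[
\nu^{(k)}=\nu+k\sigma+(m-k)\tau,\qquad k=0,1,\dots,m,
\]
are distinct, and $d_{\nu^{(k)}}\geq d_\nu$ by \eqref{eq:weyl}. We use
Lemma \ref{lem:monotone} with $\lambda'=\om_i$ and $\mu'=\om_j$, first $k$
times with $\nu'=\sigma$ and then $m-k$ times with $\nu'=\tau$. It shows
that $\nu^{(k)}$ has multiplicity at least $c_{\lambda,\mu}^{\nu}$ in
$(\lambda+m\om_i)\otimes(\mu+m\om_j)$. The dimension of this product is
therefore at least $(m+1)\,c_{\lambda,\mu}^{\nu}\,d_\nu$.
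\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\lambda_1>\lambda_n$ and $\mu_1>\mu_n$, since otherwise
the right-hand side of \eqref{eq:main} is infinite; in particular $n\geq 2$.
Choose $i$ and $j$ for which the gaps $\lambda_i-\lambda_{i+1}$ and
$\mu_j-\mu_{j+1}$ are largest, and put
\[
m:=\min(\lambda_i-\lambda_{i+1},\ \mu_j-\mu_{j+1})
\geq\frac{\min(\lambda_1-\lambda_n,\ \mu_1-\mu_n)}{n-1}.
\]

Replacing $\lambda$ by $\lambda+m\om_i$ affects only those factors in
\eqref{eq:weyl} for which $p\leq i<q$. There are $i(n-i)\leq n^2/4$ of them,
and each at most doubles, because its numerator increases by
$m\leq\lambda_p-\lambda_q$. The same holds for $\mu$, so
\[
d_{\lambda+m\om_i}\leq 2^{n^2/4}\ d_\lambda,\qquad
d_{\mu+m\om_j}\leq 2^{n^2/4}\ d_\mu.
\]
Proposition \ref{prop:key} now gives
\[
P_{\lambda,\mu}(\nu)\leq\frac{2^{n^2/2}}{m+1}
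\leq\frac{(n-1)\,2^{n^2/2}}{\min(\lambda_1-\lambda_n,\ \mu_1-\mu_n)},
\]
which implies \eqref{eq:main}.
\end{proof}

\section{Sharpness of the bound}
\label{sec:sharpness}

\subsection{The size of the largest atom}
The same counting determines the largest atom for \emph{every} pair
$\lambda,\mu$, up to a factor depending only on $n$.

\begin{proposition}
\label{prop:two-sided}
If $\lambda\otimes\mu$ has exactly $K$ non-zero isotypic components, then
\[
\frac{1}{K}\leq\max_\nu P_{\lambda,\mu}(\nu)\leq\frac{2^{n(n-1)}}{K}.
\]
\end{proposition}

\begin{proof}
The lower bound holds because the $K$ atoms add up to one. For the upper
bound, fix $\nu$ and let $\sigma$ run over the $K$ weights which occur in
$\lambda\otimes\mu$. Lemma \ref{lem:monotone} and \eqref{eq:weyl} give
\[
K\ c_{\lambda,\mu}^{\nu}\ d_\nu
\leq\sum_\sigma c_{2\lambda,2\mu}^{\nu+\sigma}\ d_{\nu+\sigma}
\leq d_{2\lambda}\ d_{2\mu}
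\leq 2^{n(n-1)}\ d_\lambda\ d_\mu. \qedhere
\]
\end{proof}

For $n\geq 2$ and $\lambda=\mu=(N,0,\dots,0)$ the components are
$(2N-k,k,0,\dots,0)$ with $0\leq k\leq N$, so $K=N+1$. This example, taken
from \cite[Section 6]{CLS}, shows that the order of \eqref{eq:main} cannot
be improved.

\subsection{A smaller constant and other simple groups}
Let $G$ be a simply connected simple complex Lie group of rank $r$, with $R$
positive roots. Now $\om_1,\dots,\om_r$ denote its fundamental weights and
$\rho$ their sum. For a dominant weight $\lambda=\sum_i a_i\om_i$ we write
$|\lambda|=\sum_i a_i$. The measure $P_{\lambda,\mu}$ is defined as before.

\begin{proposition}
\label{prop:simple}
All irreducible representations $\lambda,\mu,\nu$ of $G$ satisfy
\[
P_{\lambda,\mu}(\nu)\leq
eR\left(\frac{1}{|\lambda|+r}+\frac{1}{|\mu|+r}\right).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:monotone} keeps its proof: two opposite Borel subgroups take
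the place of the triangular matrices, and the regular functions on the
connected group $G\times G$ form an integral domain. Weyl's formula reads
\[
d_\lambda=\prod_{\alpha>0}
\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle},
\]
so again $d_{\nu+\gamma}\geq d_\nu$ for dominant $\nu,\gamma$. Put
$x_{i,\alpha}=\langle\om_i,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle\geq 0$.
If $\alpha$ is the highest root, this number is positive for every $i$.
Hence
\[
d_{\om_i+\om_j}=\prod_{\alpha>0}(1+x_{i,\alpha}+x_{j,\alpha})
<\prod_{\alpha>0}(1+x_{i,\alpha})(1+x_{j,\alpha})=d_{\om_i}\ d_{\om_j}.
\]
Since $\om_i+\om_j$ occurs exactly once in $\om_i\otimes\om_j$, this product
has a second, non-isomorphic component. Thus the proof of Proposition
\ref{prop:key} applies to $G$, for all $i,j\in\{1,\dots,r\}$.

It remains to choose $i$, $j$ and $m$. Weyl's formula and $1+x\leq e^x$ give
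\[
d_{\lambda+m\om_i}\leq e^{m s_i(\lambda)}\ d_\lambda,
\qquad\text{where}\quad
s_i(\lambda):=\sum_{\alpha>0}
\frac{\langle\om_i,\alpha^\vee\rangle}{\langle\lambda+\rho,\alpha^\vee\rangle}.
\]
From $\lambda+\rho=\sum_i(a_i+1)\,\om_i$ we get
$\sum_i(a_i+1)\,s_i(\lambda)=R$, so $s_i(\lambda)\leq R/(|\lambda|+r)$ for
some $i$. Likewise $s_j(\mu)\leq R/(|\mu|+r)$ for some $j$. Let $t$ be the
sum of these two upper bounds and let $m=\lfloor 1/t\rfloor$. By Proposition
\ref{prop:key},
\[
P_{\lambda,\mu}(\nu)\leq\frac{e^{mt}}{m+1}\leq e\,t. \qedhere
\]
\end{proof}

For $G=\SL(n)$ with $n\geq 2$ we have $R=\binom{n}{2}$ and
$|\lambda|=\lambda_1-\lambda_n$. Each isotypic component for $\GL(n)$ lies
inside one for $\SL(n)$, so Theorem \ref{thm:main} and Corollary
\ref{cor:sl} hold with $C_n=e\binom{n}{2}$.

\end{document}
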